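\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\bp}{\mathbf{p}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}(2,\bZ)}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

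\begin{document}

\title[Exceptional Bundles and Continued Fractions]{Exceptional Bundles, del Pezzo Surfaces, and Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Rudakov and Zagier, the number of exceptional bundles of rank at most $R$ on the projective plane, taken up to twist, grows like $(\log R)^2$. We solve the same counting problem for every other del Pezzo surface, with a power saving error term. The growth is linear in degrees $5$ to $8$ and quadratic in degrees $1$ to $4$. The leading constant is found in closed form in degree $8$ and in degrees $1$ to $4$; on the quadric the count is asymptotic to $2\sqrt{2}\,R$. As an application, we show that the Wahl singularities appearing in degenerations of del Pezzo surfaces of degree at least $5$ have density zero.
\end{abstract}

\maketitle

\section{Introduction}

Exceptional vector bundles first appeared in the work of Dr\'ezet and Le Potier \cite{DLP} on stable sheaves on $\bP^2$. Rudakov \cite{RudP2} matched them with the solutions of the Markov equation, so that their ranks are the Markov numbers. For a del Pezzo surface $X$, let $N_X(R)$ be the number of exceptional bundles on $X$ of rank at most $R$, counted up to tensoring with line bundles. Zagier's theorem \cite{Zag} on Markov triples then says that $N_{\bP^2}(R)$ is asymptotic to a multiple of $(\log R)^2$. Its error term has since been refined by McShane and Rivin \cite{MR} and by Risager \cite{Ris}.

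Much less is known for the other del Pezzo surfaces. Rudakov \cite{RudQ} and Kuleshov and Orlov \cite{KO} showed that all exceptional bundles are produced by mutations, but this process yields the same bundle in many ways. The Markov-type equations of Karpov and Nogin \cite{KN} only govern special collections. The problem of understanding which ranks and slopes occur, and how often, has remained open; it is raised, for example, by Veselov \cite[Section 5]{Ves}. To our knowledge, the order of growth of $N_X(R)$ was not known for any $X \neq \bP^2$.

The main results of this paper (Theorems \ref{thm:low}, \ref{thm:high} and \ref{thm:eight}) give an asymptotic formula in every case. If $X$ has degree $k$, then
\[
N_X(R) = \begin{cases} c_X R + O\big(R^{1/2}(\log R)^C\big) & \text{if } 5 \leq k \leq 8,\\[3pt]
\dfrac{3\beta_k}{\pi^2}R^2 + O\big(R(\log R)^C\big) & \text{if } 1 \leq k \leq 4.\end{cases}
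\]
Here $C$ is an absolute constant, $c_X>0$, and
\[
c_{\bP^1\times\bP^1} = 2\sqrt2, \qquad c_{\bF_1} = \sqrt2, \qquad (\beta_4,\beta_3,\beta_2,\beta_1) = (160,\,2160,\,30240,\,1209600).
\]
In degrees $5$, $6$ and $7$ we express $c_X$ as a convergent series, for which we have no closed form.

The proof also identifies the bundles that make up the main terms. For $k \leq 4$, almost all exceptional bundles belong, up to twist, to finitely many subcategories attached to the conic bundles on $X$. For $5\leq k \leq 8$, almost all of them lie on arithmetic progressions in the Grothendieck group, which come from Euclidean quivers. We bound the number of remaining bundles, but we do not classify them.

The closest earlier results are due to Polishchuk and Rains \cite{PR} and to Urz\'ua and Z\'u\~niga \cite{UZ}. The former show that every coprime rank and degree is attained by an exceptional bundle when $k=4$. The subcategories that they use are the ones responsible for our main term when $k \leq 4$. For $k\geq5$ they prove a quadratic inequality for exceptional pairs that contain a line bundle. Urz\'ua and Z\'u\~niga give a criterion, in terms of marked continued fractions, for a Wahl singularity to appear in a degeneration of a del Pezzo surface of given degree. They deduce that infinitely many singularities, and infinitely many slopes modulo $1$, do not occur when $k \geq 5$, and they ask for a description of those that do. Corollary \ref{cor:wahl} shows that only $O(R)$ singularities of index at most $R$ occur, out of a total of order $R^2$. Tables of the exceptional bundles of small rank in degree $8$ were computed by Coskun and Huizenga \cite{CH}.

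We work with the factorization in $\SL$ attached to an exceptional collection, in the form given by Harder and Thompson \cite{HT}. The central observation is that the partial quotients of the slope of an exceptional bundle form a flow on a graph drawn in a punctured disc. The Hodge index theorem allows at most one cycle in each component of this graph. The shortest cycles account for the main terms, and the longer ones contribute only to the error.
\medskip

The sections are arranged in the following way. Section \ref{sec:monodromy} studies the monodromy of an exceptional collection, and shows that there are few exceptional bundles with a given rank and degree (Proposition \ref{prop:mult}).

Section \ref{sec:cf} is the technical heart of the paper. There we construct the flow graph and use it to bound the number of sporadic slopes (Theorem \ref{thm:sporadic}).

The asymptotic formulae are proved in Section \ref{sec:count}, and Section \ref{sec:wahl} gives the application to degenerations.

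\section{Exceptional Collections and their Monodromy}\label{sec:monodromy}

Throughout, $X$ is a complex del Pezzo surface of degree $k = K_X^2$, and $n := 12-k$. All implied constants are absolute. For $R\geq 2$ we write $\tO(R^{\theta})$ for $O(R^\theta(\log R)^C)$, with $C$ an absolute constant.

\subsection{Generalities on exceptional collections}

Let $\mathrm{G} := \mathrm{K}_0(X)\cong\bZ^n$, with its Euler form $\chi$, and let $\bp$ be the class of a point. Put $\deg x := -K_X\cdot c_1(x)$ and define
\[
f\colon \rG \longrightarrow \bZ^2, \qquad f(x) := (\rank x, \deg x).
\]
We give $\bZ^2$ the form $\langle (r,d),(r',d')\rangle := rd'-dr'$ and write $a := (0,1)$, $b := (1,0)$. The first coordinate of a vector is called its \emph{rank}. By Riemann--Roch,
\begin{equation}\label{eq:RR}
\chi(x,y)-\chi(y,x) = \langle f(x),f(y)\rangle, \qquad \chi(x,\bp)=\chi(\bp,x)=\rank x,
\end{equation}
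and $\chi(x,y) = -c_1(x)\cdot c_1(y)$ when $x$ and $y$ have rank zero. We need the following facts about the derived category of $X$.

\begin{theorem}\label{thm:KO} \textup{\cite{Gor,KO}}
\begin{enumerate}
\item Every exceptional object is a shift of an exceptional bundle, or of a line bundle on a $(-1)$-curve. The image of its class under $f$ is primitive.
\item An exceptional bundle is determined by its rank and first Chern class.
\item Every exceptional collection is an initial segment of a full one.
\end{enumerate}
\end{theorem}

By (2), there are finitely many exceptional bundles of each rank up to twist.

\begin{definition}
A \emph{collection} is the sequence of classes $(e_1,\ldots,e_m)$ in $\rG$ of an exceptional collection of objects. Its \emph{vectors} are the $v_i := f(e_i)$. It is \emph{full} if $m=n$. A \emph{complement} is a collection $(e_{m+1},\ldots,e_n)$ such that $(e_1,\ldots,e_n)$ is a full collection.
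\end{definition}

By \eqref{eq:RR} we have $\chi(e_i,e_j) = \langle v_i,v_j\rangle$ for $i<j$, so the vectors determine the Gram matrix. Collections are preserved by changes of sign, and by the \emph{mutations} which replace an adjacent pair $(e,e')$ by $(e'-\chi(e,e')e,\,e)$ or $(e',\,e-\chi(e,e')e')$.

For $u \in \bZ^2$ define $t_u \in \SL$ by $t_u(y) := y - \langle u,y\rangle u$. Mutations act on vectors by the \emph{Hurwitz move} $(v,v')\mapsto(t_vv',v)$ and its inverse. Two tuples of primitive vectors are \emph{Hurwitz equivalent} if they are related by these moves and changes of sign. Equivalent tuples have the same \emph{product} $g = t_{v_1}\cdots t_{v_m}$. The full twist in the braid group shows that $(gv_1,\ldots,gv_m)$ is equivalent to $(v_1,\ldots,v_m)$.

For $g \in \SL$ put $q_g(y) := \langle y,gy\rangle$; this quadratic form has discriminant $(\tr g)^2-4$. Direct calculation gives
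\begin{equation}\label{eq:trace}
\tr(t_u^{\,i}t_v^{\,j}) = 2-ij\langle u,v\rangle^2, \qquad \tr(t_u^{-1}g) = \tr g+q_g(u).
\end{equation}

Let $\rA\subset \rG$ be the span of a collection. Since $\chi$ is unimodular on $\rA$, there is a unique map $\rho_\rA\colon\bZ^2\to \rA$ with $\chi(x,\rho_\rA y) = \langle f(x),y\rangle$ for all $x\in \rA$.

\begin{proposition}\label{prop:HT} \textup{\cite[Sections 2.4, 3.1 and 3.2]{HT}}
We have $\mathrm{id}-f\rho_\rA = t_{v_1}\cdots t_{v_m}$. For a full collection this product is $t_a^{-k}$.
\end{proposition}

\begin{definition}
The element $g_\rA := t_{v_1}\cdots t_{v_m}$ is the \emph{monodromy} of the collection. The collection, or its span, is called \emph{tubular} if $g_\rA=-\mathrm{id}$. It is called \emph{affine} if $g_\rA = -t_\delta^{\,c}$ with $\delta$ primitive and $c<0$. In the affine case we choose the sign of $\delta$ so that its rank is nonnegative, and call $\delta$ the \emph{axis}.
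\end{definition}

\begin{example}\label{ex:kronecker}
One computes that $t_bt_{b+2a} = -t_a^{-4}$. If $w,w'$ are primitive and $\langle w,w'\rangle=2$, then $\delta := \frac12(w'-w)$ is integral and $\langle w,\delta\rangle=1$. Hence $t_wt_{w'} = -t_\delta^{-4}$, and every exceptional pair with $\chi=\pm2$ is affine. The axis has rank $1$ for the pair $(\calO,\calO(1,-2))$ on $\bP^1\times\bP^1$. The same is true of $(\pi^*T_{\bP^2},\calO_e)$, when $\pi\colon X\to\bP^2$ is a birational morphism contracting a $(-1)$-curve $e$.
\end{example}

Let $\Gamma$ be the group of isometries of $(\rG,\chi)$ that preserve rank. It contains $\Pic(X)$, acting by tensor product. It also contains the finite group $W$ of isometries of $\Pic(X)$ fixing $K_X$, which acts on $c_1$ and fixes $\mathrm{ch}_2$.

\begin{lemma}\label{lem:Gamma}
We have $\Gamma = \Pic(X)\rtimes W$, and $\Gamma$ acts on vectors by powers of $t_a$. Two full collections whose vectors differ by a power of $t_a$ lie in the same $\Gamma$-orbit.
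\end{lemma}

\begin{proof}
An element of $\Gamma$ fixes $\bp$, by \eqref{eq:RR}. It sends $[\calO]$ to a class $x$ of rank one with $\chi(x,x)=1$, which is the class of a line bundle. After a twist it therefore fixes $[\calO]$. It then preserves the degree and the subgroup $\{x : \rank x=\chi([\calO],x)=0\}$, which $c_1$ identifies with $\Pic(X)$. So it lies in $W$. This proves the first sentence. The two collections in the second have the same Gram matrix and the same ranks.
\end{proof}

\subsection{Consequences of the Hodge index theorem}

On $\ker f$ the Euler form is symmetric. By the Hodge index theorem it is positive semidefinite there, and its isotropic vectors are the multiples of $\bp$.

\begin{proposition}\label{prop:hodge}
Let $\rA$ be the span of a collection with monodromy $g$, and let $\rA^0 := (\rA\cap\ker f)\otimes\bQ$.
\begin{enumerate}
\item If $\tr g\neq2$, then $\tr g<2$ and there is a two-sided orthogonal decomposition $\rA\otimes\bQ = \rA^0\oplus\rho_\rA(\bQ^2)$. The form $\chi$ is positive definite on $\rA^0$, and $\chi(\rho_\rA y,\rho_\rA y) = q_g(y)$.
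\item If $\tr g=2$ and the vectors are not all parallel, then the fixed space of $g$ is spanned by $a$, and all vectors of any complement are $\pm a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $f\rho_\rA = \mathrm{id}-g$ has determinant $2-\tr g\neq0$, which gives the direct sum. The summands are orthogonal, by the definition of $\rho_\rA$ and \eqref{eq:RR}. So $\chi$ is nondegenerate on $\rA^0$, hence positive definite. On the other summand we have $\chi(\rho_\rA y,\rho_\rA y') = \langle y-gy,y'\rangle$, a form of determinant $2-\tr g$. As $\chi$ has determinant $1$ on $\rA$, this number is positive.

(2) Since $f(\rA)$ has rank two, $\rho_\rA$ is injective. If $gy=y\neq0$, then $\rho_\rA y$ lies in $\ker f$ and is isotropic, so $\rho_\rA y = l\bp$ with $l\neq0$. For $x\in \rA$ we get $\langle f(x),y\rangle = l\rank x = \langle f(x),la\rangle$, so $y=la$. Finally $\bp\in \rA\otimes\bQ$, so each member $e$ of a complement has $\rank e=\chi(e,\bp)=0$.
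\end{proof}

By a \emph{root} we mean a class $x$ with $\chi(x,x)=1$.

\begin{lemma}\label{lem:affine}
Let $\rA$ be affine, with monodromy $-t_\delta^{\,c}$, and put $\eta_\rA := \rho_\rA\delta$.
\begin{enumerate}
\item The quadratic form $\chi(x,x)$ is positive semidefinite on $\rA$. Its radical is spanned over $\bQ$ by $\eta_\rA$, and $f(\eta_\rA)=2\delta$.
\item We have $c\geq-4$, and every root $x\in \rA$ satisfies $|\langle\delta,f(x)\rangle|\leq2$.
\end{enumerate}
Moreover, if $k\geq5$ then every collection whose monodromy has trace $-2$ is affine.
\end{lemma}

\begin{proof}
Here $q_g(y) = -c\langle\delta,y\rangle^2$. If $x = x^0+\rho_\rA y$ with $x^0\in \rA^0$, then $\langle\delta,f(x)\rangle = 2\langle\delta,y\rangle$. Therefore
\[
\chi(x,x) = \chi(x^0,x^0)-\tfrac{c}{4}\langle\delta,f(x)\rangle^2.
\]
This gives (1) and (2), since some member of the collection has $\langle\delta,f(e_i)\rangle\neq0$.

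Now let $k\geq5$, and suppose that a collection has monodromy $-t_\delta^{\,c}$ with $c\geq0$. Let $s$ be the rank of $\delta$. A complement has monodromy $-t_\delta^{-c}t_a^{-k}$, of trace $cks^2-2$. This is at most $2$, so $cs=0$. The complement then has monodromy $-t_a^{-c-k}$, contradicting (2).
\end{proof}

\subsection{Monotone collections}

We next bound the number of exceptional bundles with a given rank and degree.

\begin{definition}
A tuple $(u_1,\ldots,u_m)$ of primitive vectors is \emph{monotone} if $\langle u_i,u_j\rangle\leq0$ whenever $i<j$. A collection is \emph{monotone} if its vectors are.
\end{definition}

The following descent is in the spirit of the norm-minimal bases of Perling and Kuznetsov \cite{Per,Kuz}, and of Crawley-Boevey's reduction to simple representations \cite{CB}.

\begin{lemma}\label{lem:descent}
Suppose that a collection is affine, or that its monodromy $g$ has $\tr g<-2$. Then it can be made monotone by mutations and changes of sign.
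\end{lemma}

\begin{proof}
In both cases there is $y\in\bR^2$ of irrational slope with $q_g(y)>0$. Define $\lambda(x) := \langle f(x),y-gy\rangle$ on $\rA\otimes\bR$. The kernel of $\lambda$ is spanned by $\rA^0$ and $\rho_\rA y$, so $\chi(x,x)$ is positive definite on it. Hence only finitely many roots have $|\lambda|$ below a given bound. Also $\lambda(e)\neq0$ for each member $e$ of a collection, since $y-gy$ has irrational slope.

Mutate so that $\sum|\lambda(e_i)|$ is minimal, and choose signs so that $\lambda_i := \lambda(e_i)>0$. Suppose that $h := \chi(e_i,e_{i+1})>0$. Minimality under the two mutations of this pair gives $h\lambda_i\geq2\lambda_{i+1}$ and $h\lambda_{i+1}\geq2\lambda_i$. The nonzero vector $x = \lambda_{i+1}e_i-\lambda_ie_{i+1}$ of $\ker\lambda$ then satisfies
\[
\chi(x,x) = \lambda_i^2+\lambda_{i+1}^2-h\lambda_i\lambda_{i+1}\leq0,
\]
which is impossible. So $\langle v_i,v_{i+1}\rangle\leq0$ for all $i$. The $v_i$ lie in an open half-plane, where this relation is transitive.
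\end{proof}

Orevkov \cite{Ore} proved that a $3$-braid has finitely many Hurwitz classes of quasipositive factorizations. We need a bound in terms of the trace, for monotone tuples.

\begin{lemma}\label{lem:hurwitz}
Let $m\leq11$ and $g\in\SL$. The monotone $m$-tuples with product $g$ fall into $O\big((\log(2+|\tr g|))^m\big)$ Hurwitz classes.
\end{lemma}

\begin{proof}
Put $\Phi(g) := 2-\tr g$. Expanding the product of a monotone tuple gives
\[
\Phi(g) = \sum_{l\geq2}\ \sum_{i_1<\cdots<i_l}\big|\langle u_{i_1},u_{i_2}\rangle\langle u_{i_2},u_{i_3}\rangle\cdots\langle u_{i_l},u_{i_1}\rangle\big|.
\]
If $\Phi(g)=0$, then the $u_i$ are parallel and $g$ determines them up to sign. Otherwise some nonzero term involves $u_1$, so $0\leq\Phi(t_{u_1}^{-1}g)<\Phi(g)$. By \eqref{eq:trace}, this says that
\begin{equation}\label{eq:small}
0<q_g(u_1)\leq\Phi(g).
\end{equation}
We may apply $\pm g^j$ to the whole tuple. By induction on $m$, it is therefore enough to show that the primitive solutions of \eqref{eq:small} form $O(\log(2+\Phi(g)))$ orbits under these matrices.

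If $\Phi(g)\leq3$, then $q_g$ is definite of discriminant $-3$ or $-4$, and there are $O(1)$ solutions. If $\Phi(g)=4$, then $g=-t_\delta^{\,c}$ and $0<-c\langle\delta,u_1\rangle^2\leq4$, which leaves $O(1)$ orbits.

If $\Phi(g)\geq5$, choose real coordinates $(\xi,\zeta)$ of determinant one in which $-g$ is $\mathrm{diag}(\Lambda,\Lambda^{-1})$, with $\Lambda>1$. Then $|q_g| = (\Lambda-\Lambda^{-1})|\xi\zeta|$, so \eqref{eq:small} gives $0<|\xi\zeta|\leq\sqrt5$. Every orbit has a member with $1\leq|\xi|<\Lambda$. Such points are covered by $O(\log\Lambda)$ rectangles $|\xi|\leq2^{j+1}$, $|\zeta|\leq2^{-j}\sqrt5$. A rectangle of bounded area centred at the origin contains $O(1)$ primitive vectors.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $\delta$ be a primitive vector of rank $r\geq1$. Each of the following sets is a union of $O((\log 2r)^{n-1})$ orbits of $\Pic(X)$:
\begin{enumerate}
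\item the exceptional bundles with vector $t_a^{\,j}\delta$ for some $j$;
\item the affine sublattices with axis $t_a^{\,j}\delta$ for some $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) we may assume that $r\geq3$. Choose a complement of the bundle and apply $t_a^{-j}$ to all vectors. The vectors of the complement then have product $t_\delta^{-1}t_a^{-k}$, of trace $2-kr^2<-2$. By Lemmas \ref{lem:descent} and \ref{lem:hurwitz}, they lie in one of $O((\log2r)^{n-1})$ Hurwitz classes. By Lemma \ref{lem:Gamma}, this Hurwitz class determines the class of the bundle up to $\Gamma$, which contains $\Pic(X)$ with finite index.

In (2) the monodromy is $-t_\delta^{\,c}$ with $-4\leq c\leq-1$, so the affine collection itself has $O(1)$ possible Hurwitz classes. The monodromy of a complement has trace $ckr^2-2<-2$, and we conclude in the same way.
\end{proof}

\section{Continued Fractions of Slopes}\label{sec:cf}

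The purpose of this section is to show that few slopes occur outside tubular and affine collections. We will need this for the axes of affine collections as well as for bundles, so we treat the two together.

\subsection{Seeds and their surfaces}

\begin{definition}
A \emph{seed} is a collection $(e_1,\ldots,e_j)$ together with a vector $\delta$ of rank $r\geq2$, such that either $j=1$ and $\delta=f(e_1)$, or the collection is affine with axis $\delta$. An \emph{extension} of the seed is a collection that begins with $e_1,\ldots,e_j$. The seed is \emph{sporadic} if
\begin{itemize}
\item $k\leq4$ and it has no tubular extension; or
\item $k\geq5$ and it has no affine extension whose axis $\delta'$ satisfies $\delta'\neq\delta$ and $1\leq\rank\delta'\leq r$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:sporadic}
If $k\geq5$, every affine seed $\rA$ is sporadic. Indeed, in an affine extension $\rA'$ the isotropic vector $\eta_\rA$ lies in the radical, so $\rA'$ has the same axis by Lemma \ref{lem:affine}.
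\end{example}

Fix a seed and extend it to a full collection. Let $D$ be a closed disc with $n$ punctures and a base point on its boundary. Choose a geometric basis $x_1,\ldots,x_n$ of $\pi_1(D)$, and define the \emph{holonomy} $\mu\colon\pi_1(D)\to\SL$ by $\mu(x_i) = t_{v_i}$. The braid group acts transitively on geometric bases, so every geometric basis corresponds to a mutation of our collection. A simple closed curve enclosing $m$ punctures represents $x_1'\cdots x_m'$ in some geometric basis. Its holonomy is thus the monodromy of a collection, and the punctures outside it correspond to a complement.

A \emph{cusp} is a primitive vector up to sign, which we identify with its slope in $\bP^1(\bQ)$. An element of $\SL$ that fixes a cusp has trace $\pm2$.

\begin{lemma}\label{lem:trace2}
Suppose that the holonomy of a simple closed curve has trace $2$ and fixes a cusp $z$. Then the holonomy group of one of the two sides of the curve fixes $z$.
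\end{lemma}

\begin{proof}
If the curve encloses no punctures, or if the vectors inside it are all parallel, then the inside group fixes $z$. Otherwise the outside group does, by Proposition \ref{prop:hodge}(2).
\end{proof}

Remove from $D$ an open disc around the first $j$ punctures, and a small open disc around each of the others. This leaves a compact planar surface $\Sigma$ with between $3$ and $12$ boundary circles. Let $\gamma\subset\Sigma$ be the simple arc from the base point to the first hole, along which that hole represents $x_1\cdots x_j$. Every boundary circle has holonomy of the form $\pm t_z^{\,c}$ with $1\leq|c|\leq9$. At the two ends of $\gamma$, the cusps $z$ are $a$ and $\delta$.

Write the slope of $\delta$ as a regular continued fraction $[\alpha_0;\alpha_1,\ldots,\alpha_\ell]$. Its convergents are the distinct cusps
\[
z_0=a,\qquad z_1=(1,\alpha_0),\qquad z_{i+1}=\alpha_iz_i+z_{i-1},\qquad z_{\ell+1}=\delta.
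\]
We have $\ell=O(\log r)$, and $1\leq\rank z_i\leq r$ for $i\geq1$. If $\kappa$ denotes the continuant, then
\begin{equation}\label{eq:continuant}
|\langle z_i,z_{i'}\rangle| = \kappa(\alpha_{i+1},\ldots,\alpha_{i'-1})\qquad(i<i').
\end{equation}
In particular $r=\kappa(\alpha_1,\ldots,\alpha_\ell)$. This is at least the product of the continuants of any disjoint blocks of consecutive terms.

Let $T$ be the trivalent tree dual to the Farey tessellation. The triangles with a vertex at a cusp $z$ form a line in $T$, which $t_z$ translates by one edge. A \emph{turn} is an ordered pair of adjacent edges of $T$. It goes either left or right, and its \emph{pivot} is the common endpoint of the two dual Farey edges.

Let $\omega$ be the geodesic in $T$ whose first and last edges are dual to $z_0z_1$ and $z_\ell z_{\ell+1}$. Its turns form $\ell$ consecutive \emph{fans}. The $i$th fan consists of $\alpha_i$ turns with pivot $z_i$, all in the same direction, and the direction alternates from one fan to the next.

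\subsection{The flow graph}

Triangulate $\Sigma$ with one vertex on each boundary circle, no other vertices, and with $\gamma$ as an edge. We define a $\mu$-equivariant map $\Psi$ from the $1$-skeleton of the universal cover $\widetilde\Sigma$ to $T$. The base lift of $\gamma$ is mapped onto $\omega$. For each boundary circle not meeting $\gamma$, a lift of its vertex is mapped to a vertex of the line translated by the corresponding holonomy. This fixes $\Psi$ on all vertices, and edges are mapped linearly to geodesics. Boundary edges then have images of length at most $9$.

The preimages of the midpoints of edges of $T$ cut $\gamma$ into intervals: one for each turn of $\omega$, and one more at each end. Let $\Sigma'$ be $\Sigma$ cut open along $\gamma$. Each turn of $\omega$ gives two \emph{turn intervals} in $\partial\Sigma'$, one on each copy of $\gamma$. We give a turn interval the sign $+1$ or $-1$ according as it turns left or right when $\partial\Sigma'$ carries its boundary orientation.

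The next lemma is an application of Dunwoody's tracks \cite{Dun}.

\begin{lemma}\label{lem:bands}
There is a family of rectangles in $\Sigma'$, with disjoint interiors, each of which joins two turn intervals, such that:
\begin{enumerate}
\item all but $O(1)$ turn intervals belong to a rectangle;
\item the two intervals of a rectangle have opposite signs, and in any lift of the rectangle they have the same pivot;
\item the rectangles form $O(1)$ \emph{bands}, each of which matches a run of consecutive turn intervals, in order, with another such run.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of a triangle of $\widetilde\Sigma$ is mapped to a tripod, so it contains either zero or two preimages of the midpoint of any edge of $T$. Join each such pair by a segment, labelled by that edge. The segments can be drawn disjointly and equivariantly, and they descend to a compact $1$-manifold in $\Sigma'$. Discard its closed components.

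The remaining arcs divide $\Sigma'$ into regions, and $\partial\Sigma'$ into intervals. Only $O(1)$ of these intervals are not turn intervals. Give a region $U$ with $m$ arcs as sides the index $e(U)-m/2$, where $e$ is the Euler characteristic. The indices add up to $e(\Sigma')$.

A region of positive index is a disc bounded by one arc and one interval, and has index $\frac12$. Its interval is not a turn interval, because the two ends of a turn interval have different labels. So there are $O(1)$ such regions. A region of negative index has $m$ at most $6$ times the absolute value of its index, so these regions have $O(1)$ sides in total. All other regions are rectangles, and we keep those with two turn intervals. This gives (1).

In a lifted rectangle, the two intervals are mapped to the same pair of adjacent edges of $T$, in opposite orders. This gives (2). Finally, group into a band each maximal chain of our rectangles in which neighbours share an arc. A band ends on a side of one of the regions that we did not keep. This gives (3).
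\end{proof}

Each fan has two \emph{banks}, namely its $\alpha_i$ turn intervals on either copy of $\gamma$. The intervals in a bank have a common sign, and the two banks of a fan have opposite signs. Call two banks \emph{linked} if a rectangle joins them.

\begin{definition}
The \emph{flow graph} $H$ has a vertex for each class of the equivalence relation on banks generated by linking. Its edges are numbered $1,\ldots,\ell$, and the $i$th edge runs from the class of the negative bank of the $i$th fan to the class of its positive bank. For a vertex $\nu$, let $\epsilon_\nu$ be the sum of the signs of those intervals in its banks that belong to no rectangle. The \emph{type} of the seed is the pair $(H,\epsilon)$.
\end{definition}

The type depends on our choices, which we make once for each seed. Since the two intervals of a rectangle cancel, we have
\begin{equation}\label{eq:flow}
\sum_{i\text{ into }\nu}\alpha_i-\sum_{i\text{ out of }\nu}\alpha_i=\epsilon_\nu,\qquad\qquad\sum_\nu|\epsilon_\nu|=O(1).
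\end{equation}
The next count resembles the one made by Birman and Series \cite{BS} for simple arcs.

\begin{lemma}\label{lem:types}
The seeds with $r\leq R$ have $\tO(1)$ different types.
\end{lemma}

\begin{proof}
Along a run of turn intervals, the sign changes exactly when we pass to the next bank. So a band links the banks met by its two runs in order, one to one. Thus $H$ is determined by $\ell$ and by the four banks that contain the corners of each band. The numbers $\epsilon_\nu$ are determined by the banks that contain the $O(1)$ unmatched intervals. Altogether we make $O(1)$ choices, each from $O(\log R)$ possibilities.
\end{proof}

We embed $H$ in the interior of $\Sigma$ as follows. For each class of banks, choose rectangles that form a spanning tree of the class. Take the union of their cores with thin collars of the banks. These unions are disjoint and contractible, and we place a vertex in each, joined inside it to the midpoints of its banks. After regluing, the $i$th edge crosses $\gamma$ once, transversely, in the $i$th fan. There are no other intersections of $H$ with $\gamma$.

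By Lemma \ref{lem:bands}(2), all lifted fans crossed by one component of the preimage of $H$ in $\widetilde\Sigma$ have the same pivot. We call this cusp the \emph{label} of the component. In particular, the holonomy group of a connected subgraph of $H$ fixes a cusp.

\begin{lemma}\label{lem:faces}
Let $H_0\subset H$ be a connected subgraph with at least one edge, and choose a lift of it, with label $z$. Let $U$ be a component of the complement of a regular neighbourhood of $H_0$. Then the holonomy group of $U$, based next to this lift, does not fix $z$.
\end{lemma}

\begin{proof}
As $\Sigma$ is planar, $U$ meets the neighbourhood along a single circle. Suppose that the holonomy group of $U$ fixes $z$, and let $\widetilde U$ be the adjacent lift of $U$. The group $\pi_1(U)$ permutes the lifts of that circle in $\partial\widetilde U$ transitively, so all of them have label $z$.

The circle runs along an edge of $H_0$, so $\gamma$ crosses it. Follow a lift of $\gamma$ from such a crossing into $\widetilde U$. If it leaves $\widetilde U$, then it has two different fans with pivot $z$. If it does not, then it ends on a boundary line whose holonomy has $z$ as its only fixed cusp. Both conclusions contradict the fact that $z_0,\ldots,z_{\ell+1}$ are distinct.
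\end{proof}

By a \emph{cycle} of $H$ we mean an embedded circle, ignoring the directions of the edges. A \emph{loop} is a cycle with one edge.

\begin{proposition}\label{prop:cycles}
The flow graph has the following properties.
\begin{enumerate}
\item Every cycle has holonomy of trace $-2$, and each component of $H$ contains at most one cycle.
\item If the $i$th edge is a loop, then its holonomy is the monodromy of an extension of the seed, and fixes the cusp $z_i$.
\item If two different cycles cobound an annulus $Z\subset\Sigma$, then their holonomy is $-\mathrm{id}$. Every arc of $\gamma\cap Z$ joins the two cycles. If such an arc runs from the $i$th fan to the $i'$th, then $|\langle z_i,z_{i'}\rangle|$ is independent of the arc.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first claim follows from Lemmas \ref{lem:trace2} and \ref{lem:faces}. If the second fails, some connected subgraph has first Betti number $2$, and its regular neighbourhood is a pair of pants. The three boundary holonomies fix a cusp $z$ and have product $\mathrm{id}$, so one of them has trace $2$. Each side of that boundary curve contains a component of the complement of the pair of pants. By Lemma \ref{lem:faces}, the holonomy group of neither side fixes $z$. This contradicts Lemma \ref{lem:trace2}.

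(2) A loop meets $\gamma$ once, so it becomes an arc joining the two copies of $\gamma$ in $\Sigma'$. After applying a braid in the last $n-j$ strands, it therefore represents $x_1\cdots x_jx'_{j+1}\cdots x'_m$, when based along $\gamma$. The corresponding lift has label $z_i$.

(3) A lift of $Z$ is a strip, whose two boundary lines have labels $z$ and $z'$. An arc of $\gamma\cap Z$ has its ends in different fans, which have different pivots. So it joins the two lines, and $z\neq z'$. Moreover $\{z_i,z_{i'}\}$ is a translate of $\{z,z'\}$ under $\SL$. Finally, the holonomy has trace $-2$ and fixes two cusps, so it is $-\mathrm{id}$.
\end{proof}

\subsection{Counting sporadic slopes}

We can now prove the main estimate.

\begin{theorem}\label{thm:sporadic}
Consider the vectors $\delta$ of sporadic seeds with $r\leq R$, up to powers of $t_a$. Their number is $\tO(R^{1/2})$ if $k\geq5$, and $\tO(R)$ if $k\leq4$.
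\end{theorem}

\begin{proof}
We must count the sequences $(\alpha_1,\ldots,\alpha_\ell)$. By Lemma \ref{lem:types} we may fix the type. By \eqref{eq:flow} and Proposition \ref{prop:cycles}(1), the sequence is then determined by its values on any set of edges that meets every cycle. The cycles are disjoint and are not contractible in $\Sigma$, so they fall into $O(1)$ isotopy classes.

\textbf{Case 1: $k\geq5$.} By Lemma \ref{lem:affine}, every collection with monodromy of trace $-2$ is affine. So no two cycles are isotopic, by Proposition \ref{prop:cycles}(3), and there are $m=O(1)$ cycles. Since the seed is sporadic, none of them is a loop, by Proposition \ref{prop:cycles}(2).

Choose two edges $i,i'$ of a cycle. Deleting them splits the component into two parts. Summing \eqref{eq:flow} over one part gives $\alpha_i\pm\alpha_{i'}=O(1)$, so $\alpha_i=O(\alpha_{i'})$. Now let $y_1,\ldots,y_m$ be the values of $\alpha$ on one chosen edge of each cycle. Since $\prod\alpha_i\leq R$, we obtain $(y_1\cdots y_m)^2=O(R)$. This has $\tO(R^{1/2})$ solutions in positive integers.

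\textbf{Case 2: $k\leq4$.} In each isotopy class with more than one cycle, the two outermost cycles cobound an annulus that contains the others. This gives disjoint annuli $Z_1,\ldots,Z_p$, with $p=O(1)$. There are $m=O(1)$ cycles that do not lie in the interior of an annulus. Let $y_1,\ldots,y_m$ be the values of $\alpha$ on one edge of each of these.

An arc of $\gamma\cap Z_l$, running from the $i$th fan to the $i'$th, determines the block $(\alpha_{i+1},\ldots,\alpha_{i'-1})$. By \eqref{eq:continuant} and Proposition \ref{prop:cycles}(3), all blocks of $Z_l$ have the same continuant $\kappa_l$. There are at least two such arcs. Otherwise the boundary cycles of $Z_l$ would be loops with holonomy $-\mathrm{id}$, and the seed would have a tubular extension. The blocks are disjoint from each other and from the chosen edges, so
\[
y_1\cdots y_m\,(\kappa_1\cdots\kappa_p)^2\leq R.
\]

Every cycle inside $Z_l$ crosses every arc of $\gamma\cap Z_l$. So the sequence is determined by $y_1,\ldots,y_m$ and one block for each annulus, together with their positions. There are $\tO(1)$ choices of positions. There are at most $2\kappa$ blocks with continuant $\kappa$, since a rational number has at most two continued fraction expansions. The number of remaining choices is therefore at most
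\[
R\,\Big(\sum_{y\leq R}\frac1y\Big)^m\Big(\sum_{\kappa\leq R}\frac{2\kappa}{\kappa^2}\Big)^p=\tO(R).\qedhere
\]
\end{proof}

\section{Counting Exceptional Bundles}\label{sec:count}

Proposition \ref{prop:mult} and Theorem \ref{thm:sporadic} bound the number of exceptional bundles that are sporadic as seeds. It remains to count the others.

\subsection{Degrees one to four}

Let $k\leq4$. Call an exceptional bundle \emph{tubular} if its class belongs to a tubular collection. Recall that the classes $F$ with $F^2=0$ and $\deg F=2$ are the fibre classes of the conic bundles on $X$. Each conic bundle has $8-k$ singular fibres. For $k=4,3,2,1$ there are respectively $\nu_k=10,27,126,2160$ conic bundles.

\begin{example}\label{ex:tubular}
Let $F$ be a fibre class, and let $C_1,\ldots,C_4$ be $(-1)$-curves in four different singular fibres. Then
\[
\big(\calO,\ \calO(F),\ \calO_{C_1},\ \calO_{C_2},\ \calO_{C_3},\ \calO_{C_4}\big)
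\]
is an exceptional collection with vectors $(b,b+2a,a,a,a,a)$. It is tubular, by Example \ref{ex:kronecker}.
\end{example}

For $k=4$, the bundles in the next lemma were constructed by Polishchuk and Rains \cite{PR}, using weighted projective lines.

\begin{lemma}\label{lem:tubular}
Modulo $r\Pic(X)$, the first Chern classes of the tubular bundles of rank $r$ are exactly the classes
\begin{equation}\label{eq:c1}
mF+\sum_{i=1}^4\big(y_i-\tfrac r2\big)C_i,\qquad m\in\bZ,\quad y_i\in\tfrac r2+\bZ,\quad\sum_{i=1}^4y_i^2=1,
\end{equation}
that have degree prime to $r$, where $F$ and the $C_i$ are as in Example \ref{ex:tubular}.
\end{lemma}

\begin{proof}
The abelianization $\SL\to\bZ/12\bZ$ sends $t_u$ to $1$ for primitive $u$, and sends $-\mathrm{id}$ to $6$. So a tubular collection has length $6$. By a theorem of Livn\'e and Moishezon, any two $6$-tuples with product $-\mathrm{id}$ are Hurwitz equivalent; see \cite[Part II]{Moi}, or \cite[Corollary 3]{Ore}. We may thus mutate until the vectors are $(b,b+2a,a,a,a,a)$.

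By Theorem \ref{thm:KO}(1), after a twist the collection consists of the classes of $\calO$, $\calO(F)$ and four sheaves $\calO_{C_i}(l_i)$, where $\deg F=2$ and the $C_i$ are $(-1)$-curves. The vanishing of $\chi$ in the reverse order gives $F^2=0$, $l_i=0$, $F\cdot C_i=0$, and $C_i\cdot C_j=0$ for $i\neq j$. So this is the collection of Example \ref{ex:tubular}. Let $\rA$ be its span. An element of $\rA$ of rank $r$ has the form
\[
x=(r-m)[\calO]+m[\calO(F)]+\sum\big(y_i-\tfrac r2\big)[\calO_{C_i}],
\]
and $\chi(x,x)=\sum y_i^2$. This shows that tubular bundles have the stated Chern classes.

Conversely, we show that every root $x\in \rA$ with $f(x)$ primitive appears, up to sign, in a mutation of the collection. If $f(x)=a$, then $x$ is $[\calO_{C_i}]$ or $[\calO(F)]-[\calO]-[\calO_{C_i}]$. The second class is obtained, up to sign, by mutating the first to the front. Next let $g\in\SL$. Applying $g$ to the six vectors gives another tuple with product $-\mathrm{id}$, so it is realized by mutations and changes of sign. The new collection has the same Gram matrix as the old one. We obtain an isometry of $\rA$ that covers $g$ and preserves the set of classes produced by mutations and changes of sign. As $\SL$ is transitive on primitive vectors, the claim follows.
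\end{proof}

\begin{theorem}\label{thm:low}
Let $k\leq4$ and put $\beta_k := 16\nu_k\binom{8-k}{4}$. Up to twist, there are $\beta_k\varphi(r)+O(1)$ tubular bundles of rank $r$, where $\varphi$ is Euler's function. There are $\tO(R)$ other exceptional bundles of rank at most $R$, up to twist. Consequently
\[
N_X(R)=\frac{3\beta_k}{\pi^2}R^2+\tO(R).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:KO}(2), we must count the classes \eqref{eq:c1} modulo $r$. Assume that $r\geq3$. Replacing $C_i$ by the other component $F-C_i$ of its fibre only changes $m$ and the sign of $y_i$. So we may fix one component in each singular fibre.

Fix $F$. The class \eqref{eq:c1} has intersection number $\frac r2-y_i\in(0,r)$ with $C_i$, and intersection number $0$ with the components of all other fibres. Its residue therefore determines the four fibres, the $y_i$, and $m$ modulo $r$. Its degree is $2m+\sum y_i-2r$. If $r$ is odd, there are $16$ choices of $(y_i)$, each with $\varphi(r)$ admissible values of $m$. If $r$ is even, there are $8$ choices, each with $2\varphi(r)$ admissible values. So $F$ contributes $16\binom{8-k}{4}\varphi(r)$ residues.

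Suppose that a residue arises from two fibre classes $F\neq F'$. Doubling shows that $2mF-2m'F'$ is congruent modulo $r$ to one of $O(1)$ classes. Intersect with $F'$ and with $F$. Since $F\cdot F'\neq0$, there are $O(1)$ possibilities for $m$ and $m'$. This proves the first statement.

A bundle of rank at least $2$ that is not tubular is a sporadic seed. So the second statement follows from Theorem \ref{thm:sporadic} and Proposition \ref{prop:mult}. The last follows from $\sum_{r\leq R}\varphi(r)=3R^2/\pi^2+O(R\log R)$.
\end{proof}

\subsection{Degrees five to eight}

Now let $5\leq k\leq8$.

\begin{definition}
Let $\rA$ be affine, with axis $\delta$ of rank $s\geq1$. Let $x\in \rA$ be a root with $\langle\delta,f(x)\rangle\neq0$. The set $\sigma=x+\bZ\eta_\rA\subset \rG$ is called a \emph{string}, and $s(\sigma):=s$ is its \emph{step}.
\end{definition}

A string determines $\eta_\rA$ and $\delta$, and its ranks form a progression with difference $2s$. The group $\Pi := \{\pm1\}\times\Pic(X)$ acts freely on classes of nonzero rank. It also acts freely on strings, because $\eta_\rA$ has nonzero rank and $-1$ changes the sign of $\langle\delta,f(x)\rangle$.

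\begin{lemma}\label{lem:strings}
Every element of a string is the class of an exceptional object. The strings of step at most $R$ form $\tO(R^{1/2})$ orbits under $\Pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:descent}, $\rA$ is spanned by a monotone collection. Its Gram matrix is that of the simple representations of an acyclic quiver, with $-\langle v_i,v_j\rangle$ arrows from $i$ to $j$ for $i<j$. The quiver is connected, as the vectors are not all parallel. By Lemma \ref{lem:affine} it is Euclidean, and its defect is proportional to $\chi(x,\eta_\rA)=\langle f(x),\delta\rangle$.

A root of nonzero defect is, up to sign, the dimension vector of an indecomposable preprojective or preinjective representation \cite{DR}, and these are exceptional. Every exceptional representation is obtained from the simple ones by mutations \cite{CB}. Performing the same mutations on $X$ proves the first statement.

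A Euclidean root system is finite modulo its radical, and $\eta_\rA$ is at most twice a primitive vector. So $\rA$ contains $O(1)$ strings. By Example \ref{ex:sporadic} and Theorem \ref{thm:sporadic}, there are $\tO(R^{1/2})$ axes of rank at most $R$, up to powers of $t_a$. Proposition \ref{prop:mult}(2) completes the proof.
\end{proof}

Two strings can only meet close to the points where their ranks change sign.

\begin{lemma}\label{lem:overlap}
If $x$ lies on two different strings, of steps $s\geq s'$, then $|\rank x|\leq7s$.
\end{lemma}

\begin{proof}
Let $\delta,\eta$ and $\delta',\eta'$ belong to the two strings, and put $v:=f(x)$ and $r:=\rank x$. If $\delta\neq\delta'$, take ranks in the identity
\[
\langle\delta,\delta'\rangle v+\langle\delta',v\rangle\delta+\langle v,\delta\rangle\delta'=0.
\]
Lemma \ref{lem:affine}(2) gives $|r|\leq2s+2s'\leq4s$.

Suppose that $\delta=\delta'$. Then $\eta-\eta'$ is a nonzero element of $\ker f$. It is not a multiple of $\bp$, since $\eta$ and $\eta'$ are both isotropic and have nonzero rank. Give $\Pic(X)\otimes\bR$ the Euclidean norm $\|L\|^2:=-L^2+2(\deg L)^2/k$. Then $\|c_1(\eta-\eta')\|\geq1$.

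The class $u:=2sx-r\eta$ has rank zero and degree $2\langle\delta,v\rangle$, and $\chi(u,u)=4s^2$. Hence $\|c_1(u)\|^2\leq4s^2+32/5\leq11s^2$. The same bound holds for $u':=2sx-r\eta'$. Since $u'-u=r(\eta-\eta')$, we get $|r|\leq2\sqrt{11}\,s\leq7s$.
\end{proof}

\begin{theorem}\label{thm:high}
Let $5\leq k\leq8$. Up to twist, all but $\tO(R^{1/2})$ of the exceptional bundles of rank at most $R$ lie on strings of step at most $R$. The series $c_X:=\sum_\sigma1/s(\sigma)$, taken over the $\Pi$-orbits of strings, converges to a positive number, and
\[
N_X(R)=c_XR+\tO(R^{1/2}).
\]
\end{theorem}

\begin{proof}
A bundle of rank $r\geq2$ that is not sporadic lies, by definition, on a string of step at most $r$. So the first statement follows from Theorem \ref{thm:sporadic} and Proposition \ref{prop:mult}(1). By Lemma \ref{lem:strings} and partial summation, the series converges and its terms with $s(\sigma)>R$ add up to $\tO(R^{-1/2})$. It is positive by Example \ref{ex:kronecker}.

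Now $N_X(R)$ is the number of $\Pi$-orbits of classes $x$ of exceptional objects with $0<|\rank x|\leq R$. Consider the pairs $(\sigma,x)$ with $x\in\sigma$, $s(\sigma)\leq R$ and $0<|\rank x|\leq R$. As $\Pi$ acts freely, the number of orbits of such pairs is
\[
\sum_{s(\sigma)\leq R}\Big(\frac{R}{s(\sigma)}+O(1)\Big)=c_XR+\tO(R^{1/2}).
\]
For each orbit of classes $x$ that occurs, keep one pair with minimal step. By Lemma \ref{lem:overlap}, every discarded pair has $|\rank x|\leq7s(\sigma)$. So we discard $O(1)$ pairs for each string, and $\tO(R^{1/2})$ in all. The formula follows.
\end{proof}

\subsection{The constants in degree eight}

To evaluate $c_X$ in degree $8$ we need to know which tuples of vectors come from exceptional collections. This is provided by the following special case of the classification of Harder and Thompson.

\begin{theorem}\label{thm:HT} \textup{\cite[Sections 3.3 and 4.3]{HT}}
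Let $(v_1,\ldots,v_4)$ be primitive vectors with product $t_a^{-8}$, whose ranks have no common factor. After applying a power of $t_a$, the tuple is Hurwitz equivalent to
\[
(b,\ b+2a,\ b+2a,\ b+4a)\qquad\text{or}\qquad(b,\ b+3a,\ b+6a,\ a).
\]
These are the vectors of full collections on $\bP^1\times\bP^1$ and on $\bF_1$, respectively.
\end{theorem}

The first case occurs exactly when the four vectors are congruent modulo $2$, since this property is invariant under the operations allowed.

\begin{theorem}\label{thm:eight}
We have $c_{\bP^1\times\bP^1}=2\sqrt2$ and $c_{\bF_1}=\sqrt2$.
\end{theorem}

\begin{proof}
Define integers by $(1+\sqrt2)^m=Q_m+P_m\sqrt2$ for $m\in\bZ$. Recall that $Q_m$ is odd, that $P_m\equiv m \pmod 2$, that $P_{2m}=2P_mQ_m$, and that $\gcd(P_l,P_m)=P_{\gcd(l,m)}$. The argument has four steps.

\textbf{Step 1.} Let $\rA$ be affine, with axis $\delta$ of rank $s\geq1$. The monodromy of a complement has trace less than $-2$, so the complement has at least two members. As $n=4$, both $\rA$ and the span $\mathrm{B}$ of the complement have rank two. By Example \ref{ex:kronecker}, their vectors $(w,w')$ and $(u,u')$ satisfy
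\begin{equation}\label{eq:tuples}
t_wt_{w'}=-t_\delta^{-4},\qquad t_ut_{u'}=g:=-t_\delta^{\,4}t_a^{-8}.
\end{equation}
The roots of $\rA$ form two opposite strings, each of which spans $\rA$. So $\Pi$-orbits of strings correspond to $\Pic(X)$-orbits of sublattices $\rA$.

An element of $\Gamma$ that preserves $\rA$ fixes $\delta$, so it acts trivially on $\bZ^2$. It also preserves $\mathrm{B}$, and $f$ is injective on both $\rA$ and $\mathrm{B}$. So it is the identity. Each $\Gamma$-orbit therefore splits into $|W|$ orbits of $\Pic(X)$. Here $|W|=2$ for $\bP^1\times\bP^1$ and $|W|=1$ for $\bF_1$.

In a lattice of rank two, all exceptional bases are related by mutations and changes of sign; this is the usual descent for $x^2+hxy+y^2=1$. By Lemma \ref{lem:Gamma}, the $\Gamma$-orbits thus correspond to those solutions of \eqref{eq:tuples} that are realized on $X$. Solutions are taken up to powers of $t_a$ and Hurwitz equivalence within each pair.

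\textbf{Step 2.} We classify the triples $(\delta,u,u')$. Taking traces gives $\langle u,u'\rangle^2=4(8s^2+1)$. Hence $s=s_i:=\frac12P_{2i}$ for some $i\geq1$, and $8s^2+1=Q_{2i}^2$.

Fix $i$. For any $u\in\bZ^2$, put $x:=\langle\delta,u\rangle$ and $y:=\rank u$. One computes that $q_g(u)=8y^2-4x^2+32sxy$. By \eqref{eq:trace}, the condition $\tr(t_u^{-1}g)=2$ is equivalent to
\begin{equation}\label{eq:pell}
(x-4sy)^2=(2y^2-1)(8s^2+1).
\end{equation}
Choose the sign of $u$ so that $y>0$. Then \eqref{eq:pell} says that $y=P_m$ and $x-4sy=Q_mQ_{2i}$ for a unique odd $m\in\bZ$; that is,
\[
y=P_m,\qquad x=Q_{m+2i}.
\]
A prime dividing $y$ and $s$ would divide $x=\langle\delta,u\rangle$, contradicting \eqref{eq:pell}. So $\gcd(m,2i)=1$.

Conversely, let $m$ be prime to $2i$. The divisibility properties above show that $s$, $P_m$ and $Q_{m+2i}$ are pairwise coprime. So there are vectors $\delta,u$ of ranks $s,P_m$ with $\langle\delta,u\rangle=Q_{m+2i}$. They are unique up to a power of $t_a$, and both are primitive. In particular, every integral solution $u$ of \eqref{eq:pell} is primitive.

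For such a solution we have $t_u^{-1}g=t_{u'}^{\,c}$, with $u'$ primitive and $c\langle u,u'\rangle^2=4Q_{2i}^2$. Thus $c=l^2$ for some $l\geq1$, and $g=t_ut_{lu'}$. Then $lu'$ also solves \eqref{eq:pell}, so $l=1$. Let $m'$ be the parameter of $u'$, and $x',y'$ its coordinates. We have
\[
P_{2i}Q_{2i}=s|\langle u,u'\rangle|=|x'y-xy'|=|P_{m-m'}|Q_{2i},
\]
so $m'=m\pm2i$. The Hurwitz class of $(u,u')$ consists of the consecutive pairs in a sequence $(u_l)_{l\in\bZ}$ with $u_{l+1}\neq\pm u_{l-1}$. Its parameters therefore run through one residue class modulo $2i$. We conclude that there are $\varphi(2i)$ classes of triples $(\delta,u,u')$ with $s=s_i$.

\textbf{Step 3.} Fix such a triple. By Example \ref{ex:kronecker}, the possible pairs $(w,w')$ are, up to signs, the pairs $(w,w+2\delta)$ with $\langle w,\delta\rangle=1$. A Hurwitz move changes $w$ by $\pm2\delta$. So there are two classes, given by the two residues of $w$ modulo $2$ that pair oddly with $\delta$.

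Since $\gcd(y,2s)=1$, Theorem \ref{thm:HT} applies to both. The pairing $\langle\delta,u\rangle$ is odd, and $u\equiv u'\pmod2$ because $\langle u,u'\rangle$ is even. So all four vectors are congruent modulo $2$ for exactly one of the two classes. That class is realized on $\bP^1\times\bP^1$, and the other on $\bF_1$. On either surface, then, there are $|W|\varphi(2i)$ orbits of strings of step $s_i$.

\textbf{Step 4.} Put $\xi:=3-2\sqrt2$, so that $s_i=(\xi^{-i}-\xi^i)/(4\sqrt2)$. For every $N\geq1$, the sum of $\varphi(2i)$ over the divisors $i$ of $N$ with $N/i$ odd is equal to $N$. Hence
\[
\frac{c_X}{|W|}=\sum_{i\geq1}\frac{\varphi(2i)}{s_i}=4\sqrt2\sum_{i\geq1}\ \sum_{\substack{j\geq1\\ j\text{ odd}}}\varphi(2i)\xi^{ij}=4\sqrt2\sum_{N\geq1}N\xi^N=\frac{4\sqrt2}{\xi+\xi^{-1}-2}=\sqrt2.\qedhere
\]
\end{proof}

\begin{remark}
On the quadric, the two orbits of strings of step $1$ contain bundles of every odd rank. The four orbits of step $6$ have ranks congruent to $\pm5$ modulo $12$. This agrees with \cite[Table 1]{CH}, which lists one family in all odd ranks, and additional bundles in ranks $17$ and $19$ (as well as one in rank $11$, which lies on none of these strings).
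\end{remark}

\section{Wahl Singularities}\label{sec:wahl}

We end by counting slopes rather than bundles. Let $S_X(R)$ be the number of pairs $(r,d)$, with $0\leq d<r\leq R$, such that some exceptional bundle on $X$ has rank $r$ and degree congruent to $d$ modulo $r$. For $k\leq4$ every coprime pair occurs \cite{PR,UZ}. In higher degree the situation is very different.

\begin{theorem}\label{thm:slopes}
If $5\leq k\leq8$, then $S_X(R)=c'_XR+\tO(R^{1/2})$ for some $0<c'_X\leq c_X$.
\end{theorem}

\begin{proof}
The image of a string under $f$ is a progression $v+2\bZ\delta$ with $1\leq|\langle\delta,v\rangle|\leq2$. The group generated by $-\mathrm{id}$ and $t_a$ acts freely on these progressions, and on vectors of nonzero rank. Different progressions with the same $\delta$ are disjoint. The first case in the proof of Lemma \ref{lem:overlap} applies to those with different $\delta$. So the proof of Theorem \ref{thm:high} applies with strings replaced by their images. It gives the formula, where $c'_X$ is the sum of $1/\rank\delta$ over the orbits of images.
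\end{proof}

A \emph{Wahl singularity} of index $r$ is a cyclic quotient singularity $\frac1{r^2}(1,rd-1)$, with $0<d<r$ and $d$ prime to $r$. The values $d$ and $r-d$ give the same singularity, so the number of Wahl singularities of index at most $R$ is asymptotic to $3R^2/(2\pi^2)$.

Say that such a singularity \emph{occurs} for $X$ if it is the only singular point of a normal projective surface that has a $\bQ$-Gorenstein smoothing with general fibre $X$. In that case, a theorem of Hacking \cite[Theorem 1.1]{Hac} produces an exceptional bundle on $X$ of rank $r$ and degree congruent to $\pm d$ modulo $r$.

\begin{corollary}\label{cor:wahl}
Only $O(R)$ Wahl singularities of index at most $R$ occur for del Pezzo surfaces of degree at least $5$. In particular, they have density zero among all Wahl singularities.
\end{corollary}

\begin{proof}
There are finitely many del Pezzo surfaces of degree at least $5$. By Hacking's theorem, at most $S_X(R)$ singularities of index at most $R$ occur for $X$. Now apply Theorem \ref{thm:slopes}, noting that $S_{\bP^2}(R)\leq S_{\bF_1}(R)$ by pull-back.
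\end{proof}

By contrast, every Wahl singularity occurs in each degree at most $4$ \cite{UZ}. From the point of view taken here, the threshold has a single cause: by Lemma \ref{lem:affine} and Example \ref{ex:tubular}, a del Pezzo surface carries an exceptional collection with monodromy $-\mathrm{id}$ if and only if its degree is at most $4$.

\begin{thebibliography}{Rud89b}

\bibitem[BS85]{BS}
J.~S. Birman and C.~Series, \emph{Geodesics with bounded intersection number on surfaces are sparsely distributed}, Topology \textbf{24} (1985), 217--225.

\bibitem[CB93]{CB}
W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, Representations of algebras (Ottawa, 1992), CMS Conf. Proc., vol.~14, Amer. Math. Soc., 1993, pp.~117--124.

\bibitem[CH21]{CH}
I.~Coskun and J.~Huizenga, \emph{Existence of semistable sheaves on Hirzebruch surfaces}, Adv. Math. \textbf{381} (2021), 107636.

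\bibitem[DLP85]{DLP}
J.-M. Dr\'ezet and J.~Le~Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb{P}_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

\bibitem[DR76]{DR}
V.~Dlab and C.~M. Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem[Dun85]{Dun}
M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[Gor89]{Gor}
A.~L. Gorodentsev, \emph{Exceptional bundles on surfaces with a moving anticanonical class}, Math. USSR-Izv. \textbf{33} (1989), 67--83.

\bibitem[Hac13]{Hac}
P.~Hacking, \emph{Exceptional bundles associated to degenerations of surfaces}, Duke Math. J. \textbf{162} (2013), 1171--1202.

\bibitem[HT20]{HT}
A.~Harder and A.~Thompson, \emph{Pseudolattices, del Pezzo surfaces, and Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{373} (2020), 2071--2104.

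\bibitem[KN98]{KN}
B.~V. Karpov and D.~Yu. Nogin, \emph{Three-block exceptional collections over del Pezzo surfaces}, Izv. Math. \textbf{62} (1998), 429--463.

\bibitem[KO95]{KO}
S.~A. Kuleshov and D.~O. Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. \textbf{44} (1995), 479--513.

\bibitem[Kuz17]{Kuz}
A.~G. Kuznetsov, \emph{Exceptional collections in surface-like categories}, Sb. Math. \textbf{208} (2017), 1368--1398.

\bibitem[Moi77]{Moi}
B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math., vol. 603, Springer-Verlag, 1977.

\bibitem[MR95]{MR}
G.~McShane and I.~Rivin, \emph{A norm on homology of surfaces and counting simple geodesics}, Internat. Math. Res. Notices (1995), no.~2, 61--69.

\bibitem[Ore15]{Ore}
S.~Yu. Orevkov, \emph{On the Hurwitz action on quasipositive factorizations of $3$-braids}, Dokl. Math. \textbf{91} (2015), 173--177; corrected version at \texttt{arXiv:1409.4726}.

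\bibitem[Per18]{Per}
M.~Perling, \emph{Combinatorial aspects of exceptional sequences on (rational) surfaces}, Math. Z. \textbf{288} (2018), 243--286.

\bibitem[PR24]{PR}
A.~Polishchuk and E.~Rains, \emph{Exceptional pairs on del Pezzo surfaces and spaces of compatible Feigin-Odesskii brackets}, 2024, \texttt{arXiv:2407.19307}.

\bibitem[Ris26]{Ris}
M.~S. Risager, \emph{Counting Markov triples and simple geodesics}, 2026, \texttt{arXiv:2610.36069}.

\bibitem[Rud89a]{RudP2}
A.~N. Rudakov, \emph{The Markov numbers and exceptional bundles on $\mathbb{P}^2$}, Math. USSR-Izv. \textbf{32} (1989), 99--112.

\bibitem[Rud89b]{RudQ}
A.~N. Rudakov, \emph{Exceptional vector bundles on a quadric}, Math. USSR-Izv. \textbf{33} (1989), 115--138.

\bibitem[UZ25]{UZ}
G.~Urz\'ua and J.~P. Z\'u\~niga, \emph{Wahl singularities in degenerations of del Pezzo surfaces}, 2025, \texttt{arXiv:2504.19929}.

\bibitem[Ves25]{Ves}
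A.~P. Veselov, \emph{Markov fractions and the slopes of the exceptional bundles on $\mathbb{P}^2$}, 2025, \texttt{arXiv:2501.06779}.

\bibitem[Zag82]{Zag}
D.~Zagier, \emph{On the number of Markoff numbers below a given bound}, Math. Comp. \textbf{39} (1982), 709--723.

\end{thebibliography}
\end{document}
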